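\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\out}{Out}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sylow subgroups and $p$-positive profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini and Otmen proved that a profinite group is virtually pro-$p$ if each of its $p$-elements generates a pro-$p$ subgroup with a random element with positive probability, and they gave several equivalent conditions. Their proof depends on the classification of the finite simple groups. We give a one-page proof that uses only the theorems of Sylow and Fubini. A similar count shortens the proof of their bound on the proportion of $p$-elements in a non-solvable finite group, and improves the constant for $p\geq 5$.
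\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a profinite group $G$ with normalized Haar measure $\mu$. We write $\langle X\rangle$ for the closed subgroup generated by $X$, and $O_p(G)$ for the largest closed normal pro-$p$ subgroup of $G$. An element $g$ is a \emph{$p$-element} when $\langle g\rangle$ is pro-$p$. Following \cite{lo}, let $\Omega_p(X)$ be the set of $p$-elements in a subset $X$ of $G$, and for $g\in G$ put
\[
\Omega_p(g,G)=\{x\in G\mid \langle g,x\rangle \text{ is pro-}p\}.
\]
Set $P_p(G)=\mu(\Omega_p(G))$ and $P_p(g,G)=\mu(\Omega_p(g,G))$, and let $P_p(G,G)$ be the Haar measure in $G\times G$ of the set of pairs that generate a pro-$p$ subgroup. The group $G$ is called \emph{$p$-positive} if $P_p(g,G)>0$ for all $g\in\Omega_p(G)$. It is called \emph{$p$-uniformly-positive} if some constant $c>0$ satisfies $P_p(g,G)>c$ for all $g\in \Omega_p(G)$. Our purpose is to give an elementary proof of the following theorem of Lucchini and Otmen.

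\begin{thm}[{\cite[Theorem 6]{lo}}]\label{main}
For any profinite group $G$ and any prime $p$, these five conditions are equivalent:
\begin{enumerate}
\item $G$ is $p$-positive;
\item $G$ is $p$-uniformly-positive;
\item $P_p(G,G)>0$;
\item $G$ is virtually pro-$p$;
\item $\mu\bigl(\bigcap_{g\in\Omega_p(G)}\Omega_p(g,G)\bigr)=|G:O_p(G)|^{-1}>0$.
\end{enumerate}
\end{thm}

The proof in \cite{lo} begins by showing that a $p$-positive group is virtually prosolvable. This step needs two consequences of the classification of the finite simple groups, namely \cite{gmn} for odd $p$ and \cite{fgg} for $p=2$. A study of chief factors and the Baire category theorem then give (4). The implication from (3) to (4) is derived separately from Wilson's theorem \cite{wil} that $G$ is virtually pronilpotent whenever two random elements generate a pronilpotent subgroup with positive probability. Condition (5) is handled with Baer's theorem.

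None of these results is needed. If $P$ is a Sylow $p$-subgroup of a finite group $G$, then counting the \emph{pairs} of elements inside the conjugates of $P$ gives
\[
P_p(G,G)\leq \frac{1}{|G:P|}.
\]
Applied to the finite quotients of a profinite group, this shows that (3) implies (4). Fubini's theorem shows that (1) implies (3), and the remaining implications are easy.

The count for single elements is inequality (2.1) of \cite{lo}. It bounds $|N_G(P):P|$, whereas the count for pairs bounds $|G:P|$. A related count of nilpotent pairs, over the conjugates of a Hall subgroup, appears in \cite[Section 3]{dlms}, where it is traced to \cite[Lemma 1(a)]{wil}. The displayed inequality may well have been noticed before, and our contribution is the observation that it proves Theorem \ref{main}. The idea of passing from positivity to the probability for pairs is due to Detomi, Lucchini, Morigi and Shumyatsky \cite[Section 2]{dlms}. They combine the theorems of Baire and Fubini, under a hypothesis on all the elements of $G$. Garonzi, Lucchini and Otmen \cite[Theorem 10]{glo} have shown that (4) already holds if the elements $g$ with $P_p(g,G)>0$ form a set of positive measure. Our proof gives this too.

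The other principal result of \cite{lo} concerns $P_p(G)$ for odd $p$. Here it helps to count inside a single coset of a normal subgroup. Put $c_3=3/4$, and $c_p=1/2$ for $p\geq 5$.

\begin{thm}\label{odd}
Suppose that $p$ is odd and that the finite group $G$ has a non-solvable normal subgroup $N$. Then $P_p(G)\leq c_p\,P_p(G/N)$.
\end{thm}

In \cite[Theorem 1]{lo} the constant is $p/(2(p-1))$, which equals $c_p$ for $p=3$ and exceeds it otherwise. Our proof of Theorem \ref{odd}, like the original one, relies on the classification through \cite{gmn}. It plays no part in the proof of Theorem \ref{main}, which is entirely contained in Section \ref{pairs}.

\section{Probability that two random elements generate a pro-$p$ group}\label{pairs}

A pair of elements of a profinite group $G$ generates a pro-$p$ subgroup exactly when its image generates a $p$-subgroup of $G/N$ for every open normal subgroup $N$. Hence the set of such pairs is closed, as are its sections $\Omega_p(g,G)$ and $\Omega_p(G)=\Omega_p(1,G)$. For the same reason,
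\begin{equation}\label{quot}
P_p(G,G)\leq P_p(G/N,G/N)
\end{equation}
for every open normal subgroup $N$. We write $n_{p'}$ for the largest divisor of a positive integer $n$ that is prime to $p$.

\begin{lemma}\label{count}
If $G$ is finite, then $P_p(G,G)\leq 1/|G|_{p'}$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Two elements that generate a $p$-group lie in a common conjugate of $P$. There are at most $|G:P|$ conjugates, and each contains $|P|^2$ ordered pairs. Therefore
\[
P_p(G,G)\leq \frac{|G:P|\,|P|^2}{|G|^2}=\frac{1}{|G:P|}.\qedhere
\]
\end{proof}

The next fact is deduced from Baer's theorem in \cite{lo}, but it can be checked directly.

\begin{lemma}\label{core}
In any profinite group $G$, the set $I=\bigcap_{g\in\Omega_p(G)}\Omega_p(g,G)$ equals $O_p(G)$.
\end{lemma}

\begin{proof}
If $g$ is a $p$-element, then $O_p(G)\langle g\rangle$ is pro-$p$, so $O_p(G)\subseteq I$. Conversely, $I$ is invariant under inversion and conjugation. If $x\in I$ and $g\in\Omega_p(G)$, then $xg$ lies in the pro-$p$ group $\langle g,x\rangle$, so $xg\in \Omega_p(G)$. Starting from $g=1$, we see that every product of elements of $I$ lies in the closed set $\Omega_p(G)$. Thus the normal subgroup $\langle I\rangle$ consists of $p$-elements, and $I\subseteq O_p(G)$.
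\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(3)$. Fubini's theorem, which holds for Borel subsets of $G\times G$ with no countability assumption on $G$ \cite[Section 7.4]{fol}, gives
\begin{equation}\label{fub}
P_p(G,G)=\int_G P_p(g,G)\,d\mu(g).
\end{equation}
By (1), the integrand is positive on $\Omega_p(G)$. This set has measure $P_p(1,G)$, which is positive, again by (1). So the integral is positive.

$(3)\Rightarrow(4)$. By \eqref{quot} and Lemma \ref{count}, every open normal subgroup $N$ of $G$ satisfies
\[
|G/N|_{p'}\leq 1/P_p(G,G).
\]
We may therefore choose $N$ with $|G/N|_{p'}$ as large as possible. If $M\leq N$ is open and normal in $G$, then $|G/M|_{p'}=|G/N|_{p'}\,|N/M|_{p'}$, so $N/M$ is a $p$-group by maximality. Hence $N$ is pro-$p$.

$(4)\Rightarrow(5)$. The normal core of an open pro-$p$ subgroup is open and lies in $O_p(G)$. So $O_p(G)$ is open and has measure $|G:O_p(G)|^{-1}>0$. Now apply Lemma \ref{core}.

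$(5)\Rightarrow(2)$. For every $p$-element $g$, the set $\Omega_p(g,G)$ contains the intersection in (5). Take $c$ to be half the measure of that intersection.

$(2)\Rightarrow(1)$. This is clear.
\end{proof}

The integral in \eqref{fub} is positive as soon as the integrand is positive on some set of positive measure, which gives the result of \cite{glo} quoted in the introduction. The proof also yields an explicit bound. With $N$ chosen as above, the preimage of a Sylow $p$-subgroup of $G/N$ is an open pro-$p$ subgroup of $G$ of index at most $1/P_p(G,G)$.

\section{The $p$-elements in a coset}\label{cosets}

In this section all groups are finite, and we prove Theorem \ref{odd}. We need the following result of Guralnick, Malle and Navarro.

\begin{thm}[{\cite[Theorem 1.1]{gmn}}]\label{selfn}
Suppose that $p$ is odd and that a non-solvable group $G$ has a self-normalizing Sylow $p$-subgroup. Then $p=3$, and $G$ has a composition factor $\psl(2,3^f)$ with $f=3^a$ and $a\geq1$.
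\end{thm}

The next count replaces the argument with power maps in \cite[Lemmas 8 and 9]{lo}, and saves a factor $p/(p-1)$.

\begin{lemma}\label{cosetcount}
Let $G=N\langle g\rangle$, where $N$ is normal and $g$ is a $p$-element, and let $P$ be a Sylow $p$-subgroup of $G$. Then $|\Omega_p(gN)|\leq |N|/|N_G(P):P|$.
\end{lemma}

\begin{proof}
Each of the $|G:N_G(P)|$ Sylow $p$-subgroups maps onto $G/N$, and so meets $gN$ in exactly $|P|/|G:N|$ elements. These intersections cover $\Omega_p(gN)$.
\end{proof}

For the exception in Theorem \ref{selfn} we adapt the idea of \cite[Lemmas 11 and 13]{lo}, which is to multiply a field automorphism by an element of its centralizer. By using all the elements of order prime to $3$ in the centralizer, we avoid having to know which almost simple groups have self-normalizing Sylow $3$-subgroups.

We use two standard facts. First, $\out(\psl(2,3^f))\cong C_2\times C_f$, where $C_f$ is the image of the group of field automorphisms \cite[Section 3.3]{raw}. Second, if $r$ is a power of $3$, then $\psl(2,r)$ has order $r(r^2-1)/2$, exactly $r^2$ of its elements are $3$-elements, and the others have order prime to $3$ \cite[II.8]{hup}.

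\begin{lemma}\label{three}
Let $G=N\langle g\rangle$, where $g$ is a $3$-element and $N$ is a minimal normal subgroup of $G$ that is a product of copies of $\psl(2,3^f)$, with $f=3^a$ and $a\geq 1$. Then $|\Omega_3(gN)|\leq 3|N|/4$.
\end{lemma}

\begin{proof}
The element $g$ permutes the $t$ simple factors of $N$ in a single cycle, so $t$ is a power of $3$. Fix a factor $S$. The $3$-element $g^t$ acts on $S$ as a field automorphism $\psi$ followed by an inner automorphism. For $s\in S$ we have
\[
(gs)^t=g^t s^{g^{t-1}}\cdots s^{g}s,
\]
which acts on $S$ as $g^ts$ does. So we can choose $x=gs$ such that $x^t$ acts on $S$ as $\psi$. Then $x^{tf}$ centralizes $S$ and its conjugates under $\langle x\rangle$, and hence centralizes $N$. As $G/N$ is a $3$-group, $x^{3^k}\in N\cap C_G(N)=1$ for large $k$. Thus $x$ is a $3$-element.

Let $C=C_N(x)$. The map $u\mapsto uu^x\cdots u^{x^{t-1}}$ is an isomorphism from $C_S(\psi)$ to $C$. Since $\psi$ has odd order, a matrix that it fixes up to sign is fixed. Hence $C\cong\psl(2,r)$, where $r\geq3$ is the order of the fixed field of $\psi$. The set $D$ of non-trivial elements of $C$ of order prime to $3$ therefore satisfies
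\[
\frac{|D|}{|C|}=1-\frac{2r}{r^2-1}\geq\frac14 .
\]
Let $T$ be a right transversal of $C$ in $N$. For $d\in D$ and $n\in T$, the element $(xd)^n$ of $gN$ has $3$-part $x^n$ and $3'$-part $d^n\neq1$. These parts determine first $n$ and then $d$. So $gN$ contains at least $|D||T|\geq|N|/4$ elements that are not $3$-elements.
\end{proof}

\begin{prop}\label{bound}
If $p$ is odd and $N$ is a non-solvable normal subgroup of $G$, then $|\Omega_p(gN)|\leq c_p|N|$ for every $g\in G$.
\end{prop}

\begin{proof}
We argue by induction on $|N|$. There is nothing to prove if $gN$ contains no $p$-element, so we may assume that $g$ is a $p$-element and that $G=N\langle g\rangle$.

Suppose that $1<M<N$ with $M$ normal in $G$. If $M$ is non-solvable, apply the inductive hypothesis to each coset of $M$ inside $gN$. Otherwise $N/M$ is non-solvable, and the image of $gN$ in $G/M$ contains at most $c_p|N/M|$ $p$-elements. Each has $|M|$ preimages, so the bound holds in this case too.

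We are left with the case where $N$ is a minimal normal subgroup of $G$. If the Sylow $p$-subgroups of $G$ are not self-normalizing, then Lemma \ref{cosetcount} gives $|\Omega_p(gN)|\leq|N|/2$. If they are, then $p=3$ by Theorem \ref{selfn}. The composition factor named there belongs to $N$, because $G/N$ is a $3$-group, and Lemma \ref{three} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Every $p$-element of $G$ lies in a coset belonging to $\Omega_p(G/N)$. So Proposition \ref{bound} gives $|\Omega_p(G)|\leq c_p|N|\,|\Omega_p(G/N)|$, and it remains to divide by $|G|$.
\end{proof}

\end{document}
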